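\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hd}{\mathbf{h}^{\dagger}\cdot}
\newcommand{\cc}{\mathrm{c.c.}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Complex Ginzburg--Landau equation with error bounds for
self-oscillatory systems under strong forcing without scale separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended parabolic systems near a homogeneous Hopf bifurcation are proved to
obey a complex Ginzburg--Landau equation with six forcing terms when the drive
is as large as the oscillations, of order $\e$, and has no slow scale in space
or time. After an initial transient the error is $\cO(\e^2)$ over times of
order $\e^{-2}$. For supercritical bifurcations in one or two dimensions the
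solutions are global and the bound holds on every such time interval. The usual
equation of the 1:1 resonance, derived originally for drives of order $\e^3$,
is shown to hold up to drives of size $o(\e/|\ln\e|)$ and to fail in general at
order $\e$. As an application, phase bistability under two-frequency forcing is
established for all times.
\end{abstract}

\maketitle

\section{Introduction}

Resonant forcing of an oscillatory medium near threshold is described by
complex Ginzburg--Landau equations (CGLE) with broken phase symmetry
\cite{coullet}. For a modulated drive in the 1:1 resonance, de Valc\'arcel
\cite{dV02} obtained
\begin{equation}
\partial_t\psi=(\mu-\mu_0)c_1\psi+c_2\nabla^2\psi+c_3|\psi|^2\psi+f(\bb r,t),
\label{old}
\end{equation}
where $\mu-\mu_0\sim\e^2$ is the distance to threshold, $\psi\sim\e$ is the
amplitude of the oscillations, and $f$ is proportional to the envelope of the
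drive. The derivation is a formal multiple scale expansion. It requires a drive
of order $\e^3$ whose envelope depends only on $\e\bb r$ and $\e^2t$. Stronger
and faster modulations were later found to induce phase bistability, an effect
known as rocking \cite{rock}, and the expansion was extended to drives of order
$\e^2$ varying on the length $\e^{-1/2}$ \cite{dV10}. Equations for several
simultaneous resonances \cite{conway} and for single oscillators with arbitrary
drives \cite{mayol} have also been given. These works provide no error bounds.

Such bounds are known for unforced systems
\cite{early,schneider94}, including the Hopf bifurcation in reaction-diffusion
systems \cite{schneider98} and, recently, the Turing instability in fully
nonlinear ones \cite{belin}. There are also results for time-periodic systems
\cite{uecker} and for Swift--Hohenberg equations with spatially periodic
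coefficients \cite{kamphuis} or weak noise \cite{logioti}. To our knowledge
none covers an aperiodic drive as large as the solution, and the range of
validity of Eq.~(\ref{old}) has not been determined.

Here we derive, with error bounds, the CGLE for drives up to order $\e$. The
drive need only be measurable in time and H\"older continuous in space. Slow
modulation is replaced by two conditions: the linear response is $\cO(\e)$, and
its resonant quadratic products are small. The initial state is any state of
order $\e$. The main results are Eq.~(\ref{cgl}) and Theorems 1 and 2.
Theorem 3 and the example closing the paper locate, within a logarithm, the
strength at which Eq.~(\ref{old}) stops being universal. We treat parabolic
systems and bounded drives; purely diffractive models and white noise are not
covered.

Several ideas are borrowed. The separation of critical and noncritical modes by
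filters is due to Schneider \cite{schneider94}; our filters act on the time
frequency. That unprepared data acquire the modulated form goes back to Eckhaus
\cite{eckhaus}. Global existence by repeated approximation comes from
Refs.~\cite{global,schneider98}, and the subtraction of the linear response
from the theory of rocking \cite{rock,dV10}.

\section{Model}

We take the model of Ref.~\cite{dV02} in any dimension $d$,
\begin{equation}
\partial_t\bb U=\bb f(\mu,\alpha;\bb U,\nabla^2\bb U),\qquad
\bb U(\bb r,t)\in\mathbb R^N,\quad\bb r\in\mathbb R^d .
\label{model}
\end{equation}
The function $\bb f$ is smooth and may be nonlinear in $\nabla^2\bb U$. The
real drive $\alpha(\bb r,t)$ is given for all $t\in\mathbb R$. For $\alpha=0$
there is a homogeneous steady state $\bb U_s(\mu)$, smooth in $\mu$, and we set
$\bb u=\bb U-\bb U_s(\mu)$.

As $\bb u$, $\nabla^2\bb u$ and $\alpha$ may all have the same size, we collect
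them in one vector $\bb W=(\bb u,\nabla^2\bb u,\alpha)$. For any field $\bb v$
we write $[\bb v]=(\bb v,\nabla^2\bb v,0)$. Taylor's formula at $\mu=\mu_0$,
$\bb W=0$ gives
\begin{align}
\partial_t\bb u&=\cM\bb u+\alpha\bb F+\bb N(\bb W),\qquad
\cM=\mathcal J+\mathcal D\nabla^2,\label{modelu}\\
\bb N(\bb W)&=(\mu-\mu_0)\mathcal B\bb W+\bb K(\bb W,\bb W)
+\bb L(\bb W,\bb W,\bb W)+\text{h.o.t.}\label{taylor}
\end{align}
Here $\bb F$ is a constant vector, $\mathcal J,\mathcal D,\mathcal B$ are
constant matrices, and $\bb K,\bb L$ are symmetric multilinear maps.

Fix $0<\theta<1$. We denote by $\|\cdot\|_\infty$ the supremum over $\bb r$,
and by $\|\cdot\|_n$, $n=0,1,2$, the norm of the H\"older space
$C^{n+\theta}(\mathbb R^d)$ of bounded functions. We assume that $\alpha$ is
measurable and that $\|\alpha\|:=\sup_t\|\alpha(t)\|_0$ is finite. In what
follows
\begin{center}
\fbox{$\bb g=\cO_n(m)$ means $\|\bb g(t)\|_n\le Cm(t)$, with $C$ independent
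of $\e$ and $t$.}
\end{center}
Since $C^\theta$ is an algebra on which smooth functions act, the h.o.t.\ are
$\cO_0(\e^4)$ when $\bb W=\cO_0(\e)$ and $\mu-\mu_0=\cO(\e^2)$. In that region
$\bb N$ has Lipschitz constant $\cO(\e)$ in $\|\cdot\|_0$. Solutions are
understood to be bounded in $\|\cdot\|_2$ and to satisfy the variation of
constants formula. Statements about time derivatives hold almost everywhere.

\section{The Hopf bifurcation}
\label{hopf}

Let $\cM(k^2)=\mathcal J-k^2\mathcal D$. We assume the following.
\begin{enumerate}
\item[(i)] $\mathcal J$ has simple eigenvalues $\pm i\omega_0$, $\omega_0>0$.
Its other eigenvalues, and all those of $\cM(k^2)$ for $k\ne0$, have negative
real part.
\item[(ii)] The eigenvalue continuing $i\omega_0$ is
$\lambda(k^2)=i\omega_0-c_2k^2+\cO(k^4)$ with $\re c_2>0$.
\item[(iii)] The eigenvalues of $\mathcal D$ have positive real part.
\end{enumerate}
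The first two conditions define the bifurcation, and the third is
parabolicity. The right and left eigenvectors of $\mathcal J$ for $i\omega_0$
are $\bb h$ and $\bb h^\dagger$, with $\hd\bb h=1$ and $\hd\bar{\bb h}=0$.
Then $c_2=\hd\mathcal D\bb h$.

Put $S(t)=e^{t\cM}$, $H(t)=e^{c_2t\nabla^2}$ and, for real $\bb g$,
$S_0(t)\bb g=e^{i\omega_0t}\,\bb h\,H(t)(\hd\bb g)+\cc$ The kernel of $H(t)$
is Gaussian, and its spatial derivatives of order $n\geq0$ have $L^1$ norm
$\cO(t^{-n/2})$. We shall use
\begin{align}
\|S(t)\bb g\|_2&\le C\|\bb g\|_2\quad(t\ge0),\qquad
\|S(t)\bb g\|_2\le C\|\bb g\|_\infty\quad(t\ge1),\label{L1}\\
\Big\|\int_0^\tau S(s)\bb g(t-s)\,ds\Big\|_2
&\le C\sup_{0\le s\le\tau}\|\bb g(t-s)\|_0\quad(\tau\le1),\label{L2}\\
\|(S(t)-S_0(t))\bb g\|_2&\le Ct^{-1}\|\bb g\|_\infty\quad(t\ge1).\label{L3}
\end{align}

To prove them, let $P_\pm(k^2)$ be the eigenprojections for $\lambda_+=\lambda$
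and $\lambda_-=\bar\lambda$. Let $\chi(k)$ be a smooth cutoff of small support,
equal to $1$ near $k=0$, and put $Q=\chi\,(P_++P_-)$. Let $\Delta_j$, $j\ge0$,
be the Littlewood--Paley blocks, for which $\|\bb g\|_n$ is equivalent to
$\sup_j2^{j(n+\theta)}\|\Delta_j\bb g\|_\infty$ \cite{bcd}. In the variable
$2^{-j}\bb k$, the symbol of $\Delta_jS(t)(1-Q)$ and each of its derivatives
are bounded by $Ce^{-c4^jt}$ with $c>0$. This follows from (iii) for large $j$,
and from (i) and compactness for the other $j$. Therefore
\begin{equation}
\|\Delta_jS(t)(1-Q)\bb g\|_\infty\le Ce^{-c4^jt}\|\Delta_j\bb g\|_\infty .
\label{dyadic}
\end{equation}
Integration in time gains the factor $4^{-j}$, that is, two derivatives. The
part $S(t)Q$ has a smooth, compactly supported symbol. This proves (\ref{L2}),
and (\ref{L1}) for $t\le1$. For $t\ge1$ set
$\bb k=\boldsymbol\xi/\sqrt t$. By (ii), the symbol
$\chi e^{\lambda t}P_+(k^2)-e^{(i\omega_0-c_2k^2)t}P_+(0)$ and each of its
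$\boldsymbol\xi$-derivatives are bounded by $Ct^{-1}e^{-c\xi^2}$. Its kernel,
and the derivatives of the kernel, thus have $L^1$ norm $\cO(t^{-1})$. Together
with (\ref{dyadic}) this gives (\ref{L3}) and the rest of (\ref{L1}). The
bounds (\ref{L1}) and (\ref{L2}) hold for $H$ as well.

We also need to invert $\partial_t-\cM$ away from resonance. The
\emph{frequencies} of a bounded function on $\mathbb R^d\times\mathbb R$ are
the support of its Fourier transform in $t$. Those of a product lie in the
closure of the set of sums of frequencies of the factors. We call a function
\emph{$\delta$-nonresonant} if its frequencies are at distance at least
$\delta$ from $\pm\omega_0$. A \emph{weight} is a bounded function $m>0$ with
$m(s)\le(1+|t-s|)^2m(t)$ for all $s,t$.

If $\bb g=\cO_0(1)$ is $\delta$-nonresonant, then
$(\partial_t-\cM)\bb w=\bb g$ has exactly one bounded nonresonant solution
$\bb w=G\bb g$. Its frequencies are among those of $\bb g$, and for every
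weight
\begin{equation}
\bb g=\cO_0(m)\quad\Longrightarrow\quad G\bb g=\cO_2(m),
\label{L4}
\end{equation}
with a constant depending on $\delta$ but not on $m$.

Uniqueness holds because $i\omega-\cM(k^2)$ is invertible except at $k=0$,
$\omega=\pm\omega_0$. For existence, choose $\chi$ so that
$|\lambda-i\omega_0|<\delta/4$ on its support. The damped part of the solution
is $\int_0^\infty S(s)(1-Q)\bb g(t-s)\,ds$, which obeys (\ref{L4}) by
(\ref{dyadic}). The critical part is given by the multiplier
\[
\chi(k)\,\chi_1(\omega)\sum\nolimits_\pm P_\pm(k^2)/(i\omega-\lambda_\pm(k^2)),
\]
where the smooth function $\chi_1$ vanishes within $\delta/2$ of $\pm\omega_0$
and equals $1$ beyond distance $3\delta/4$. After subtracting $Q/(1+i\omega)$,
this multiplier and all its derivatives are integrable. Its kernel and the
spatial derivatives of the kernel are therefore bounded and decay faster than
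any power of $|\bb r|+|t|$. This proves (\ref{L4}).

\section{Scales}
\label{scales}

Fix $R\ge1$ and $0<\delta\le\omega_0$, and let $|\mu-\mu_0|\le R\e^2$ with $\e$
small. We measure the drive by its weakly damped linear response
\begin{equation}
\bb z(t)=\int_0^\infty e^{-\e^2s}S(s)\bb F\alpha(t-s)\,ds,\qquad
\partial_t\bb z=\cM\bb z-\e^2\bb z+\alpha\bb F .
\label{z}
\end{equation}
The damping makes the integral converge and is compensated exactly below. Write
\[
\bb Z=(\bb z,\nabla^2\bb z,\alpha),\qquad
\bb e_0=(\bb h,0,0),\qquad\bb E=\bb e_0e^{i\omega_0t}.
\]
We call the drive \emph{admissible} if the following hold for all $t$.
\begin{enumerate}
\item[(F1)] $\|\alpha\|_0+\|\bb z\|_2\le R\e$.
\item[(F2)] There are real decompositions $\bb K(\bb Z,\bb Z)=\bb p+\bb p'$
and $2\bb K(\bb Z,\cdot)=\cP+\cP'$ with $\|\bb p'\|_0\le R\e^3$ and
$\|\cP'\|_0\le R\e^2$. The vector $\bb p$ is $\delta$-nonresonant, and the
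frequencies of the matrix $\cP$ are at distance at least $\delta$ from $0$ and
$\pm2\omega_0$.
\end{enumerate}
Thus quadratic products are restricted only where they resonate. If $\bb K=0$,
condition (F2) is void. All constants below depend on the drive only through
$R$ and $\delta$.

A simple condition on the spectrum of the drive ensures (F2) in every system.
Let $\Sigma=-\Sigma$ be a closed set containing $\omega_0$, and suppose that
\begin{equation}
\alpha=\alpha'+\alpha'',\quad
\text{$\alpha'$ has frequencies in $\Sigma$},\quad
\operatorname{dist}(\omega_0,\Sigma+\Sigma)\ge2\delta,\quad
\|\alpha''\|\le R\e^2 .
\label{sumfree}
\end{equation}
For example, $\Sigma$ may be the union of the bands of half-width
$\Delta<\omega_0/2$ around all odd multiples of $\omega_0$, with
$2\delta=\omega_0-2\Delta$. The part $\alpha''$ has no spectral restriction.

To see this, let $\Pi$ be convolution in time with a real Schwartz function
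whose transform is $1$ within $\delta/8$ of $\pm\omega_0$ and vanishes beyond
distance $\delta/4$. Such convolutions preserve every class $\cO_n(m)$. Move
$\Pi\alpha''$ into $\alpha'$. This enlarges $\Sigma$ to a set $\Sigma'$,
containing the support of the filter, with
$\operatorname{dist}(\omega_0,\Sigma'+\Sigma')\ge\delta$. The response to what
remains of $\alpha''$ satisfies $\bb z''=G(\alpha''\bb F-\e^2\bb z'')$, so it
is $\cO_2(\|\alpha''\|)$. Let $\bb Z'$ be the part of $\bb Z$ due to $\alpha'$,
and take $\bb p=\bb K(\bb Z',\bb Z')$, $\cP=2\bb K(\bb Z',\cdot)$. Given (F1),
we get (F2), with a larger $R$, and
\begin{equation}
\bb p'=\cO_0(\e\|\alpha''\|),\qquad\cP'=\cO_0(\|\alpha''\|).
\label{primes}
\end{equation}

For drives of size $\cO(\e)$ in the class (\ref{sumfree}), the bound on $\bb z$
in (F1) is necessary if any solution is to be $\cO_2(\e)$ for all
$t\in\mathbb R$. Indeed, such a solution has
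$(1-\Pi)\bb u=G(1-\Pi)\alpha'\bb F+\cO_2(\e^2)$. Hence
$\bb W=\bb W'+\cO_0(\e^2)$, where $\bb W'$ has frequencies in $\Sigma'$, and
\[
(\partial_t+\e^2-\cM)\big(\bb u-\bb z-G\bb K(\bb W',\bb W')\big)=\cO_0(\e^3).
\]
By (\ref{L1}) and (\ref{L2}) the inverse of this operator has norm
$\cO(\e^{-2})$, so $\bb z=\cO_2(\e)$.

The same operator bound shows that every drive of size $\cO(\e^3)$ is
admissible. Other admissible drives are those of order $\e^2$ in the 2:1
resonance, of order $\e$ in the 3:1 and 1:3 resonances, and of order $\e^{3/2}$
in the 1:2 resonance (take $\bb p=0$, $\cP'=0$).

\section{The complex Ginzburg--Landau equation}

Fix $T>0$. Suppose for now that $\bb u$ is a solution on $I=[0,t_1]$,
$t_1\le T/\e^2$, with
\begin{equation}
\|\bb u(0)\|_2\le R\e,\qquad\|\bb u(t)\|_2\le R_1\e\quad(t\in I).
\label{apriori}
\end{equation}
Constants may depend on $T$ and $R_1$. The second bound is justified in
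Sec.~\ref{error}. The difference $\bb v=\bb u-\bb z$ satisfies
\begin{equation}
(\partial_t-\cM)\bb v=\bb g,\qquad\bb g=\e^2\bb z+\bb N(\bb Z+[\bb v]).
\label{v}
\end{equation}
In order to filter in time, we extend $\bb v$ to all $t$ by its values at the
ends of $I$. The effect of the ends is measured by the weights
\[
\rho(t)=\big(1+\operatorname{dist}(t,\mathbb R\setminus I)\big)^{-2},\qquad
\sigma=\rho^{1/4},\qquad
\int_I\rho\,dt\le2,\qquad\int_I\sigma\,dt\le C/\e .
\]
On the whole time axis Eq.~(\ref{v}) holds up to a term $\cO_0(\e\rho)$.

\subsection{Order $\e$}

We have $\bb g=\cO_0(\e^2)$, and $(1-\Pi)\bb v$ is $\delta/8$-nonresonant.
Applying $1-\Pi$ to Eq.~(\ref{v}) and using (\ref{L4}) gives
\begin{equation}
(1-\Pi)\bb v=\cO_2(\e^2+\e\rho).
\label{order1}
\end{equation}
The leading part of $[\bb v]$ is therefore $\bb V=[\Pi\bb v]=\cO_0(\e)$, whose
frequencies lie within $\delta/4$ of $\pm\omega_0$.

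\subsection{Order $\e^2$}

By (F2),
\[
\bb K(\bb Z+\bb V,\bb Z+\bb V)=\bb q(\bb V)+\bb p'+\cP'\bb V,\qquad
\bb q(\bb V):=\bb p+\cP\bb V+\bb K(\bb V,\bb V).
\]
Adding frequencies shows that each term of $\bb q(\bb V)$ is
$\delta/2$-nonresonant. Hence $\Pi\bb q(\bb V)=0$, and we may define
$\bb w=G\bb q(\bb V)=\cO_2(\e^2)$. By (\ref{order1}),
$\bb g=\bb q(\bb V)+\cO_0(\e^3+\e^2\rho)$. A second use of (\ref{L4}) yields
\begin{equation}
(1-\Pi)\bb v=\bb w+\cO_2(\e^3+\e\rho).
\end{equation}
Substitution in (\ref{taylor}) now gives
\begin{equation}
\bb g=\bb q(\bb V)+\bb n(\bb V,[\bb w])+\cO_0(\e^4+\e^2\rho),
\label{g}
\end{equation}
where the terms of third order are
\begin{align}
\bb n(\bb V,\bb Y)={}&\e^2\bb z+(\mu-\mu_0)\mathcal B(\bb Z+\bb V)
+\bb p'+\cP'\bb V\nonumber\\
&+2\bb K(\bb Z+\bb V,\bb Y)+\bb L(\bb Z+\bb V,\bb Z+\bb V,\bb Z+\bb V).
\label{n}
\end{align}

Insert (\ref{g}) in $\bb v(t)=S(t)\bb v(0)+\int_0^tS(t-s)\bb g(s)\,ds$, for
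$t\in I$. The term $\bb q(\bb V)$ contributes exactly
$\bb w(t)-S(t)\bb w(0)=\cO_2(\e^2)$. The remainder contributes $\cO_2(\e^2)$,
by (\ref{L2}) for $t-s\le1$ and (\ref{L1}) for $t-s\ge1$. In the term
$\bb n=\cO_0(\e^3)$ we replace $S$ by $S_0$, which costs
$\cO_2(\e^3|\ln\e|)$ by (\ref{L2}) and (\ref{L3}). Thus
\begin{equation}
\bb v(t)=S(t)\bb v(0)+\big(a_1(t)e^{i\omega_0t}\bb h+\cc\big)+\cO_2(\e^2),
\label{duhamel}
\end{equation}
where
\[
a_1(t)=\int_0^tH(t-s)\,e^{-i\omega_0s}\,\hd\bb n(\bb V,[\bb w])(s)\,ds .
\]
In terms of $a(t)=H(t)\,\hd\bb v(0)+a_1(t)$, and using (\ref{L3}) again,
\begin{equation}
\bb v=ae^{i\omega_0t}\bb h+\cc+\cO_2\Big(\e^2+\frac{\e}{1+t}\Big).
\label{va}
\end{equation}
The Gaussian bounds and (\ref{L1}), (\ref{L2}) give $a=\cO_2(\e)$ and
$\nabla a_1=\cO_1(\e^3\sqrt{1+t})=\cO_1(\e^2)$. Since
$\partial_ta=c_2\nabla^2a+\cO_0(\e^3)$, they also give
\begin{equation}
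\|\nabla a\|_1+\|\partial_ta\|_0\le C\big(\e^2+\e(1+t)^{-1/2}\big).
\label{slow}
\end{equation}
So the amplitude $a$ becomes slowly varying, although neither the drive nor the
initial state is.

\subsection{Order $\e^3$}
\label{third}

It remains to express $\bb n$ through $a$. For a complex number $A$ write
\[
\bb q(A\bb E+\cc)=\sum_{j+l\le2}\bb q_{jl}A^j\bar A^l,\qquad
\bb w_{jl}=G\bb q_{jl}=\cO_2(\e^{2-j-l}).
\]
Here $\bb q_{00}=\bb p$, $\bb q_{10}=\cP\bb E$,
$\bb q_{20}=\bb K(\bb E,\bb E)$, $\bb q_{11}=2\bb K(\bb E,\bar{\bb E})$ and
$\bb q_{lj}=\bar{\bb q}_{jl}$. All are $\delta$-nonresonant and independent of
the solution. In particular $\bb w_{11}=\bb v_0$ and
$\bb w_{20}=\bb v_2e^{2i\omega_0t}$, with the constant vectors
\[
\bb v_0=-2\mathcal J^{-1}\bb K(\bb e_0,\bar{\bb e}_0),\qquad
\bb v_2=(2i\omega_0-\mathcal J)^{-1}\bb K(\bb e_0,\bb e_0).
\]

Extend $a$ outside $I$ by its end values, and put $m=\e^2+\e\sigma$. By
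(\ref{order1}), (\ref{va}) and (\ref{slow}), on the whole time axis
\begin{equation}
\bb V=a\bb E+\cc+\cO_0(m),\qquad\nabla a=\cO_1(m),\qquad\partial_ta=\cO_0(m).
\label{Va}
\end{equation}
Let $\tilde a$ be the time convolution of $a$ with a Schwartz function of unit
integral whose transform is supported in $|\omega|\le\delta/4$. It obeys the
same derivative bounds, and $\tilde a-a=\cO_0(m)$. The function
$\tilde{\bb w}=\sum\bb w_{jl}\tilde a^j\bar{\tilde a}^l$ is
$\delta/2$-nonresonant. When $\partial_t$ or $\nabla^2$ acts on it, every term
containing a derivative of $\tilde a$ or of its conjugate is $\cO_0(\e m)$.
Hence
\[
(\partial_t-\cM)\tilde{\bb w}=\bb q(\tilde a\bb E+\cc)+\cO_0(\e m)
=\bb q(\bb V)+\cO_0(\e m).
\]
By (\ref{L4}), $\bb w-\tilde{\bb w}=\cO_2(\e m)$, and so
\begin{equation}
[\bb w]=\sum[\bb w_{jl}]a^j\bar a^l+\cO_0(\e m).
\label{wa}
\end{equation}

Define $\beta_{jl}(\bb r,t)=\cO_0(\e^{3-j-l})$ by the polynomial identity
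\begin{equation}
\sum_{j+l\le3}\beta_{jl}A^j\bar A^l=e^{-i\omega_0t}\,
\hd\bb n\Big(A\bb E+\cc,\ \sum_{j+l\le2}[\bb w_{jl}]A^j\bar A^l\Big).
\label{beta}
\end{equation}
The errors in (\ref{Va}) and (\ref{wa}) change $\bb n$ by $\cO_0(\e^2m)$, and
$\int_Im\,dt\le C$. We arrive at a closed equation,
\begin{equation}
a(t)=H(t)\,\hd\bb v(0)+\int_0^tH(t-s)\sum\beta_{jl}a^j\bar a^l\,ds
+\cO_\infty(\e^2).
\label{closed}
\end{equation}

\subsection{Averaging}

The coefficients in (\ref{closed}) can be shifted at little cost. Let $a$ be
any function on $I$ with $a=\cO_\infty(\e)$ and
$\partial_ta-c_2\nabla^2a=\cO_\infty(\e^3)$, and let
$\beta=\cO_\infty(\e^{3-j-l})$. If $|\bb x|\le\ell$ and $0\le\tau\le\ell^2$,
with $1\le\ell\le1/\e$, then
\begin{equation}
\int_0^tH(t-s)\Big\{\big(\beta(\bb r+\bb x,s+\tau)-\beta(\bb r,s)\big)
a^j\bar a^l\Big\}ds=\cO_\infty(\e^2\ell).
\label{shift}
\end{equation}

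To prove it, let $\Theta$ be translation by $\bb x$. From the Gaussian kernel,
\begin{equation}
\|(\Theta H(\tau)-1)H(s)g\|_\infty\le C\ell(1+s)^{-1/2}\|g\|_\infty .
\label{gauss}
\end{equation}
Variation of constants then gives, for $s+\tau\le t_1$,
\[
\|\Theta a(s+\tau)-a(s)\|_\infty\le C\ell\big(\e^2+\e(1+s)^{-1/2}\big).
\]
An interval of length $\tau$ contributes $\cO(\e^3\tau)=\cO(\e^2\ell)$ to the
integrals. So we may assume $t\ge\tau$ and restrict the shifted term to
$s\le t-\tau$. There we replace $a(s)$ by $\Theta a(s+\tau)$, at a cost
$\cO(\e^2\ell)$. The shifted term becomes
$\int_\tau^t\Theta H(\tau)H(t-s)\{\beta a^j\bar a^l\}\,ds$. By (\ref{gauss})
it differs from the unshifted one by $\cO(\e^2\ell)$, which proves
(\ref{shift}).

Averaging (\ref{shift}) over $0\le\tau\le2\pi/\omega_0$, with $\bb x=0$, shows
that (\ref{closed}) remains true when $\beta_{jl}$ is replaced by
\begin{equation}
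b_{jl}=\langle\beta_{jl}\rangle,\qquad
\langle g\rangle(t):=\frac{\omega_0}{2\pi}\int_t^{t+2\pi/\omega_0}g(s)\,ds .
\label{b}
\end{equation}
For $j+l=3$, $\beta_{jl}$ is a constant times $e^{i(j-l-1)\omega_0t}$, and only
$b_{21}=c_3$ survives. The amplitude equation is therefore
\begin{equation}
\boxed{\;\partial_tA=c_2\nabla^2A+c_3|A|^2A+b_{00}+b_{10}A+b_{01}\bar A
+b_{20}A^2+b_{11}|A|^2+b_{02}\bar A^2\;}
\label{cgl}
\end{equation}
The six functions $b_{jl}(\bb r,t)$ are computed from the drive through
(\ref{n}), (\ref{beta}) and (\ref{b}), by linear filtering and multiplication
only. For instance,
\[
b_{01}=\big\langle e^{-i\omega_0t}\,\hd\big\{\cP'\bar{\bb E}
+2\bb K(\bb Z,[\bb w_{01}])+2\bb K(\bar{\bb E},[\bb w_{00}])
+3\bb L(\bb Z,\bb Z,\bar{\bb E})\big\}\big\rangle .
\]
The coefficient $b_{10}$ includes the term $(\mu-\mu_0)c_1$. The constants are
those of Ref.~\cite{dV02}:
\begin{gather*}
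c_1=\hd\mathcal B\bb e_0,\qquad c_4=\hd\bb F,\\
c_3=\hd\big\{2\bb K(\bb e_0,[\bb v_0])+2\bb K(\bar{\bb e}_0,[\bb v_2])
+3\bb L(\bb e_0,\bb e_0,\bar{\bb e}_0)\big\}.
\end{gather*}

\subsection{Error bound}
\label{error}

It is useful to allow approximate solutions. We say that $A$ solves (\ref{cgl})
\emph{with defect $\kappa$} on $[0,t_*]$ if, on that interval,
\begin{equation}
\Big\|A(t)-H(t)\,\hd\bb v(0)
-\int_0^tH(t-s)\sum_{j+l\le3}b_{jl}A^j\bar A^l\,ds\Big\|_\infty\le\kappa\e .
\label{defect}
\end{equation}
The exact solution with $A(0)=\hd(\bb u(0)-\bb z(0))$ has $\kappa=0$. Suppose
$|A|\le R\e$ and $t_1\le t_*$. Subtracting (\ref{defect}) from the averaged
form of (\ref{closed}) gives
\[
\|a-A\|_\infty(t)\le C\e(\e+\kappa)+C\e^2\int_0^t\|a-A\|_\infty\,ds .
\]
By Gronwall's inequality, $\|a-A\|_\infty\le C\e(\e+\kappa)$ on $I$.

We now remove the second assumption in (\ref{apriori}). The last estimate bounds
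$a_1=a-H(t)\,\hd\bb v(0)$ in the supremum norm, and
$\nabla a_1=\cO_1(\e^2)$. So (\ref{duhamel}) and (F1) give
\begin{equation}
\|\bb u(t)\|_2\le C_1R\e+C\e(\e+\kappa)\qquad(t\in I),
\label{improved}
\end{equation}
where $C_1\ge1$ depends on the system but not on $R_1$. Put $R'=(C_1+1)R$.
Suppose $\|\bb u(t_0)\|_2\le R'\e$. By (\ref{L1}), (\ref{L2}) and the Lipschitz
bound on $\bb N$, the variation of constants map on $[t_0,t_0+1]$ is, for small
$\e$, a contraction of the ball $\sup_t\|\bb u\|_2\le C_0R'\e$. Here $C_0$
depends only on the system. Choose $R_1=C_0R'$, and then take $\e$ and $\kappa$
so small that the right side of (\ref{improved}) is at most $R'\e$. Each unit
step extends the solution with the bound $R_1\e$, and (\ref{improved}) restores
the bound $R'\e$. By induction we reach $t_*$. With (\ref{va}) and
(\ref{slow}), we have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (i)--(iii). Given
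$R,\delta,T$, there are $\e_0,C>0$ such that the following holds for
$\e,\kappa\le\e_0$, $|\mu-\mu_0|\le R\e^2$, every admissible drive, and every
initial state with $\|\bb u(0)\|_2\le R\e$. Let $A$ solve (\ref{cgl}) with
defect $\kappa$ on $[0,t_*]$, $t_*\le T/\e^2$, and let $|A|\le R\e$. Then
$\bb u$ exists on $[0,t_*]$, $\|\bb u\|_2\le C\e$, and}
\begin{align}
\big\|\bb u-\bb z-2\re(Ae^{i\omega_0t}\bb h)\big\|_\infty
&\le C\e\Big(\e+\kappa+\frac1{1+t}\Big),\label{main}\\
\|\nabla(\bb u-\bb z)\|_1&\le C\e\big(\e+(1+t)^{-1/2}\big).\label{grad}
\end{align}

For $\kappa=0$ and $t\ge1/\e$ the error is $\cO(\e^2)$, the size of the omitted
second harmonic. The theorem applies from any initial time $t_0$, with
$A(t_0)=e^{-i\omega_0t_0}\,\hd\bb v(t_0)$ and with $t-t_0$ in place of $t$ on
the right.

\subsection{Long times}

Let $d\le2$ and $\re c_3<0$. The bound assumed on $A$ then follows from a
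weighted energy estimate, of the kind used for the unforced CGLE
\cite{mielke}. Write $A=\e B(\bb X,\tau)$ with $\bb X=\e\bb r$, $\tau=\e^2t$.
Then
\[
\big|\partial_\tau B-c_2\nabla^2B-c_3|B|^2B\big|\le C(1+|B|^2),
\]
where $C$ does not depend on the initial state. For
$p=2+\re c_2/(2|c_2|)$ we have
\[
\re\big\{c_2\nabla(|B|^{p-2}\bar B)\cdot\nabla B\big\}
\ge\big(\re c_2-(p-2)|c_2|\big)|B|^{p-2}|\nabla B|^2
=\tfrac12\re c_2\,|B|^{p-2}|\nabla B|^2 .
\]
Let $\phi=\exp(-\sqrt{1+|\bb X-\bb X_0|^2})$, so that $|\nabla\phi|\le\phi$,
and let $J=\int\phi|B|^p\,d\bb X$. Differentiate $J$ and integrate by parts.
Young's inequality absorbs the term with $\nabla\phi$ and the lower powers of
$|B|$. With Jensen's inequality this leaves
\[
dJ/d\tau\le C-c\int\phi|B|^{p+2}\,d\bb X\le C-c'J^{1+2/p}.
\]
Thus $J\le\max(J(0),C)$, and for $\tau\ge1$ we have $J\le C$ whatever the
initial state. Both bounds are uniform in $\bb X_0$.

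Let $J_*$ bound $J$ for all $\bb X_0$ and $\tau\ge\tau_0$. The nonlinear terms
are at most $C(1+\|B\|_\infty)(1+|B|^2)$. H\"older's inequality against the
Gaussian kernel gives, for $0<s\le2$,
\[
\|B(\tau_0+s)\|_\infty\le\|H(s)B(\tau_0)\|_\infty
+C(1+J_*^{2/p})\int_0^s\frac{1+\|B(\tau_0+s')\|_\infty}{(s-s')^{d/p}}\,ds' .
\]
The first term is bounded both by $C\|B(\tau_0)\|_\infty$ and by
$CJ_*^{1/p}s^{-d/(2p)}$. As $d/p<1$, the kernel is integrable and Gronwall's
inequality applies in its weakly singular form \cite{henry}. With the first
bound it shows that $B$ is global, and bounded on $[0,2]$ in terms of
$\|B(0)\|_\infty$. With the second bound and $\tau_0\ge1$ it gives
$\|B(\tau)\|_\infty\le R_*$ for $\tau\ge2$, where $R_*$ does not depend on
$B(0)$.

Put $R_2=R+2|\bb h|R_*+1$ and suppose $\|\bb u(0)\|_2\le R_2\e$. Theorem 1,
with a larger constant in place of $R$, applies up to $t=2/\e^2$. At that time
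(\ref{main}) and (\ref{grad}) give $\|\bb u\|_2\le R_2\e$ again, if $\e$ is
small. The step can be repeated indefinitely, which proves:

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (i)--(iii), $d\le2$ and
$\re c_3<0$. Given $R,\delta,T$, there are $\e_0,C>0$ such that for
$\e\le\e_0$, $|\mu-\mu_0|\le R\e^2$ and every admissible drive, each solution
with $\|\bb u(0)\|_2\le R\e$ exists for all $t\ge0$ and obeys
$\|\bb u\|_2\le C\e$. On every interval $[t_0,t_0+T/\e^2]$, $t_0\ge0$, the
bounds of Theorem 1 hold with $\kappa=0$ for the solution of (\ref{cgl})
started at $t_0$. No hypothesis on that solution is needed.}

\subsection{The equation of the 1:1 resonance}

We now determine when (\ref{cgl}) reduces to (\ref{old}). Assume (F1) and
(\ref{sumfree}), and set
\begin{equation}
f=c_4\langle\alpha e^{-i\omega_0t}\rangle,\qquad
\eta=\e^2+\|\alpha\|\,|\ln\e|+\|\alpha''\|/\e .
\label{feta}
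\end{equation}
For a slowly modulated drive, $f$ agrees to leading order with the forcing term
of Ref.~\cite{dV02}. Suppose $\eta\le\e$, and let
\[
\zeta(t)=\int_0^\infty e^{-\e^2s}H(s)f(t-s)\,ds,\qquad
\partial_t\zeta=c_2\nabla^2\zeta-\e^2\zeta+f .
\]
By (\ref{L2}) and the Gaussian bounds, the second spatial derivatives of
$\zeta$ are $\cO_0(\eta)$, and hence so is $\partial_t\zeta$. The same holds
for the function $\zeta_0$ defined without the average in $f$. Thus
$\zeta=\langle\zeta_0\rangle=\zeta_0+\cO_0(\eta)$. By (\ref{L2}) and
(\ref{L3}), $\bb z=\zeta_0e^{i\omega_0t}\bb h+\cc+\cO_2(\eta)$. Consequently
\[
\bb Z=\zeta\bb E+\cc+\cO_0(\eta),\qquad\zeta=\cO_0(\e),\qquad
\|\nabla\zeta\|_0^2\le C\e\eta ,
\]
the last bound by interpolation between $\zeta$ and its second derivatives.

Take a constant $A=\cO(\e)$ and put $\psi=A+\zeta$. By (\ref{primes}),
\[
\bb q(A\bb E+\cc)=\bb K(\psi\bb E+\cc,\psi\bb E+\cc)+\cO_0(\e\eta).
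\]
Repeat the argument leading to (\ref{wa}), now filtering $\psi$ in the trial
function
$\bb w^0=\bb v_0|\psi|^2+(\bb v_2\psi^2e^{2i\omega_0t}+\cc)$. Its coefficients
do not depend on $\bb r$. The derivative terms are therefore of the types
$\psi\partial_t\psi$, $\psi\nabla^2\psi$ and $(\nabla\psi)^2$, and all are
$\cO_0(\e\eta)$. We obtain
$\sum[\bb w_{jl}]A^j\bar A^l=(\bb w^0,0,0)+\cO_0(\e\eta)$. Insert this in
(\ref{beta}) and average. Since $\zeta$ changes by $\cO(\eta)$ in one period,
\[
\sum_{j+l\le3}b_{jl}A^j\bar A^l
=\e^2\zeta+(\mu-\mu_0)c_1\psi+c_3|\psi|^2\psi+\cO_\infty(\e^2\eta).
\]
This identity holds pointwise and uniformly in $A=\cO(\e)$, so $A$ may now be a
function. If $\psi=\cO_\infty(\e)$ solves (\ref{old}) with
$\psi(0)=\hd\bb u(0)$, then $A=\psi-\zeta$ solves (\ref{cgl}) with defect
$\cO(\eta/\e)$. Theorem 1 yields:

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (i)--(iii), (F1),
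(\ref{sumfree}), $|\mu-\mu_0|\le R\e^2$ and $\|\bb u(0)\|_2\le R\e$. Let $\psi$
solve (\ref{old}) with $f$ given by (\ref{feta}) and $\psi(0)=\hd\bb u(0)$, and
let $|\psi|\le R\e$ on $[0,t_*]$, $t_*\le T/\e^2$. If $\eta/\e$ is small
enough, then on $[0,t_*]$}
\begin{equation}
\big\|\bb u-2\re(\psi e^{i\omega_0t}\bb h)\big\|_\infty
\le C\Big(\e^2+\|\alpha\|\,|\ln\e|+\frac{\|\alpha''\|}{\e}+\frac{\e}{1+t}\Big).
\label{range}
\end{equation}

For any drive of order $\e^3$, slowly modulated or not, take $\alpha''=\alpha$.
The error after the transient is then $\cO(\e^2)$. In the regime of
Ref.~\cite{dV10} it is $\cO(\e^2|\ln\e|)$. In general Eq.~(\ref{old}) is
asymptotically correct when
\begin{equation}
\|\alpha\|=o(\e/|\ln\e|),\qquad\|\alpha''\|=o(\e^2).
\label{thresholds}
\end{equation}
We show below that it can fail at $\|\alpha\|\sim\e$, and also at
$\|\alpha''\|\sim\e^2$.

\section{Application to two-frequency forcing}

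Consider two waves of equal amplitude,
\begin{equation}
\alpha=\alpha_0\sum\nolimits_\pm e^{i(\Omega t\pm\varphi)}+\cc,\qquad
\Omega=\omega_0+\nu,\qquad\varphi=\bb k\cdot\bb r+\omega t,
\label{two}
\end{equation}
with $\alpha_0$ real, $\nu=\cO(\e^2)$, $k=\cO(1)$ and
$0\le\omega\le\Delta<\omega_0/2$. Put $\Lambda=\omega+k^2$. The example in
Ref.~\cite{dV02} has $k=0$ and $\Lambda\sim\e^2$. We treat the whole range of
faster modulations,
\[
\Lambda/\e^2\to\infty,\qquad\alpha_0=\cO(\e\Lambda),
\]
which extends to $\Lambda\sim1$ and $\alpha_0\sim\e$. The response is
$\bb Z=\alpha_0\sum_\pm\bb e_\pm e^{i(\Omega t\pm\varphi)}+\cc$, with
\[
\bb e_\pm=(\bb z_\pm,-k^2\bb z_\pm,1),\qquad
\bb z_\pm=\big(i(\Omega\pm\omega)+\e^2-\cM(k^2)\big)^{-1}\bb F .
\]
By (i) and (ii), $\bb z_\pm=\cO(1/\Lambda)$, so (F1) holds. So does
(\ref{sumfree}), with $\alpha''=0$, and we take $\bb p'=0$, $\cP'=0$.

Each $b_{jl}$ is a finite sum of plane waves
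$\exp i(n_1\varphi+n_2\omega_0t+n_3\nu t)$, with $|n_1|,|n_3|\le3$ and $n_2$
even. Unless $n_1=n_2=0$, the frequency $\omega'$ and wavenumber $k'$ of such a
wave satisfy $|\omega'|+k'^2\ge c\Lambda$. The wave then changes sign under a
shift with $\ell\le C\Lambda^{-1/2}$. By (\ref{shift}), omitting it produces a
defect $\cO(\e\Lambda^{-1/2})$.

To write the surviving terms, consider three plane waves with vector amplitudes
$\bb a_i$, wavevectors $\bb k_i$ and frequencies $\Omega_i$. By (\ref{beta}),
their product enters with the coefficient
\begin{gather*}
\mathcal T(\bb a_1,\bb a_2,\bb a_3)=\hd\Big\{6\bb L(\bb a_1,\bb a_2,\bb a_3)
+4\sum_{\rm cyclic}\bb K\big(\bb a_1,
(\bb y_{23},-|\bb k_2+\bb k_3|^2\bb y_{23},0)\big)\Big\},\\
\bb y_{23}=\big(i(\Omega_2+\Omega_3)-\cM(|\bb k_2+\bb k_3|^2)\big)^{-1}
\bb K(\bb a_2,\bb a_3).
\end{gather*}
The vector $\bb e_0$ carries $(0,\omega_0)$, the vectors $\bb e_\pm$ carry
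$(\pm\bb k,\Omega\pm\omega)$, and conjugation reverses the signs. A term with
$n_1=n_2=0$ contains either no factor $\bb Z$ or two. In the latter case the
triple is $(\bb e_0,\bb e_\pm,\bar{\bb e}_\pm)$ or
$(\bar{\bb e}_0,\bb e_+,\bb e_-)$. The average (\ref{b}) changes these terms
only by a factor $1+\cO(\e^2)$. With $A=Ue^{i\nu t}$ we obtain the autonomous
equation
\begin{gather}
\partial_tU=\big((\mu-\mu_0)c_1-i\nu+\gamma_1\big)U+c_2\nabla^2U+c_3|U|^2U
+\gamma_2\bar U,\label{para}\\
\gamma_1=\alpha_0^2\sum\nolimits_\pm
\mathcal T(\bb e_0,\bb e_\pm,\bar{\bb e}_\pm),\qquad
\gamma_2=\alpha_0^2\,\mathcal T(\bar{\bb e}_0,\bb e_+,\bb e_-).\label{gammas}
\end{gather}
Theorem 1 holds for it with $\kappa=\cO(\e\Lambda^{-1/2})$, uniformly over the
whole range of $\Lambda$.

When $\Lambda\to0$ we have
$\alpha_0\bb e_\pm=\alpha_0c_4\bb e_0/(c_2k^2\pm i\omega)+o(\e)$. Since
$\mathcal T(\bb e_0,\bb e_0,\bar{\bb e}_0)=2c_3$, up to $o(\e^2)$
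\[
\gamma_1=2c_3\sum_\pm\frac{|c_4|^2\alpha_0^2}{|c_2k^2\pm i\omega|^2},\qquad
\gamma_2=\frac{2c_3c_4^2\alpha_0^2}{c_2^2k^4+\omega^2}.
\]
For $k=0$ and for $\omega=0$ these are the known coefficients of temporal
\cite{rock} and spatial \cite{dV10} rocking. They always obey
$|\gamma_1|\ge2|\gamma_2|$. The full expressions (\ref{gammas}) do not, as the
example below shows.

The phase bistability of (\ref{para}) passes to the original system for all
times, in any dimension. Suppose that $\mu-\mu_0$, $\nu$, $\gamma_1$ and
$\gamma_2$, divided by $\e^2$, converge as $\e\to0$. Suppose that the limit
equation for $U/\e$, in the slow variables, has homogeneous steady states
$\pm U_*\ne0$ whose linear growth rates are negative at every wavenumber. As in
(\ref{dyadic}), the linearized flow decays exponentially in the supremum norm.
Hence there are $D_*,T>0$ such that, from any distance at most $D_*$ to $U_*$,
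the nonlinear flow stays within a constant multiple of that distance and halves
it in the slow time $T$. Put
\[
t_n=nT/\e^2,\qquad
D_n=\big\|\e^{-1}e^{-i\Omega t_n}\,\hd\bb v(t_n)-U_*\big\|_\infty .
\]
Solutions of the limit equation have defect $o(1)$. As long as $D_n\le D_*$,
Theorem 1 gives $D_{n+1}\le D_n/2+o(1)$, uniformly in $n$. As in the proof of
Theorem 2, (\ref{main}) and (\ref{grad}) restore a fixed bound on
$\|\bb u(t_{n+1})\|_2/\e$, so the step can be repeated. Intermediate times are
covered by the second halves of the intervals $[t_n,t_{n+2}]$. The same applies
to $-U_*$. Thus every initial state with $\|\bb u(0)\|_2\le R\e$ and
$\|\e^{-1}\hd\bb v(0)\mp U_*\|_\infty\le D_*$ gives a global solution with
\begin{equation}
\limsup_{t\to\infty}
\big\|\bb u-\bb z\mp2\e\re(U_*e^{i\Omega t}\bb h)\big\|_\infty=o(\e).
\label{bistable}
\end{equation}

Finally we show that Eq.~(\ref{old}) fails at the strengths announced after
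(\ref{thresholds}). Take the additively forced reaction-diffusion system
\begin{equation}
\partial_t\xi=(\mu+i\omega_0)\xi+\nabla^2\xi-|\xi|^2\xi+\Gamma y^2\bar\xi
+\alpha,\qquad
\partial_ty=-y+\nabla^2y+\alpha,
\label{example}
\end{equation}
with $\xi$ complex and $y,\Gamma$ real. In the variables
$(\re\xi,\operatorname{Im}\xi,y)$ we have $\bb h=(1,-i,0)/2$ and
$\bb h^\dagger=(1,i,0)$. Then $\mu_0=0$, $c_1=c_2=c_4=1$ and $c_3=-1$ for every
$\Gamma$. Let $\mu=-\e^2$, below threshold. Since $|\psi|^2\psi$ is a monotone
map, any two bounded solutions of (\ref{old}) satisfy
\[
(\partial_t-\nabla^2+2\e^2)|\psi_1-\psi_2|^2\le0 .
\]
By the maximum principle their distance decays at least as $e^{-\e^2t}$,
whatever $f$ is. Equation (\ref{old}) thus forbids bistability.

Now apply the drive (\ref{two}) with $\alpha_0=\e$, $k=\nu=0$ and fixed
$0<\omega<\omega_0/2$. Here $\bb K=0$. The coefficient $\gamma_1$ is $-2$ times
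the mean square modulus of the $\xi$ component of $\bb z$, so it is real and
independent of $\Gamma$. On the other hand
\[
\frac{\gamma_2}{\e^2}\to-\frac{2}{\omega^2}
+\frac{2\Gamma}{(1+i\omega_0)^2+\omega^2}.
\]
For a large fixed $\Gamma$, the quantity $\mu+\gamma_1+|\gamma_2|$ is positive
and of order $\e^2$. Equation (\ref{para}) then has two opposite steady states
with $|U|^2=\mu+\gamma_1+|\gamma_2|$. Their growth rates at wavenumber $k'$ are
$-2|U|^2-k'^2$ and $-2|\gamma_2|-k'^2$, both negative. By Theorem 1 and
(\ref{bistable}), the corresponding solutions of (\ref{example}) remain a
distance of order $\e$ apart. So Eq.~(\ref{old}) makes an error of order $\e$,
for at least one of them, at a time $T/\e^2$ with $T$ fixed and large. In this
example $\|\alpha\|\sim\e$ and $\alpha''=0$.

For the second threshold, replace $\Gamma y^2\bar\xi$ by $\Gamma y\bar\xi$ and
take $\alpha=\alpha''=2\e^2\cos2\omega_0t$. The constants $c_i$ do not change.
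With $\bb p=0$ and $\cP=0$, Eq.~(\ref{cgl}) takes the form (\ref{para}), up to
a defect $\cO(\e)$, with $\nu=\gamma_1=0$ and
$\gamma_2=\Gamma\e^2/(1+2i\omega_0)$. This is the ordinary 2:1 resonance, and
the same contradiction follows. The second condition in (\ref{thresholds}) is
therefore sharp, and the first is sharp up to the logarithm.

\end{document}
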